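\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}

\begin{document}

\title{Persuasion in a Forest: Short Proofs of Hardness and Tractability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Bayesian persuasion with a forest hierarchy, every receiver reads the messages addressed to his descendants. Zabarnyi recently proved two main theorems on this model, with binary states and actions. For a monotone supermodular sender's utility, there is no FPTAS unless P=NP, already for disjoint chains of three receivers. For a symmetric utility, the optimal value can be computed in polynomial time on every forest.

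We give short, self-contained proofs of both theorems. Hardness follows by adding the truth value of a Boolean formula to the squared number of adopters. The analysis consists of Markov's inequality, the Cauchy--Schwarz inequality and a six-row table; it needs no discretization, linear programming or lexicographic optimization. Tractability follows from one linear program of polynomial size, with no duality or separation oracle. As a by-product, the same table rules out a PTAS for quadratic supermodular utilities, unless P=NP.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A report addressed to one member of an organization can usually be read by that member's superiors. Whoever writes the report must therefore consider its effect on everyone above the addressee. Zabarnyi~\cite{Z} studied how this constraint changes the complexity of optimal information disclosure. The purpose of this paper is to obtain his two main theorems by simpler arguments.

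\paragraph{A leading example.} A vendor approaches $k$ firms. In each, a director supervises a manager, who supervises a clerk, and all three make their own purchasing decisions. The manager is the easiest to convince and the director is the hardest. When the product is bad, the vendor's best policy may sometimes win over only the director and the manager, and equally often only the manager and the clerk. The vendor can exchange these two outcomes inside any one firm without changing what its employees infer from their reports, or how many of them buy. If she cares only about the number of buyers, she thus has $2^k$ optimal policies. A slight preference about \emph{who} buys then leaves her with a search problem over $\{0,1\}^k$.

\paragraph{The model and the focus.} A sender who observes a binary state commits to a policy for sending messages to the vertices of a directed forest. Each vertex is a receiver who adopts if he is sufficiently confident that the state is good, and the sender's utility is a monotone function $u(S)$ of the set $S$ of adopters. We ask: \textbf{How little machinery suffices to show that supermodular utilities are hard and symmetric utilities are easy?}

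\paragraph{Overview of results.} Theorem~\ref{thm:hard} is the main negative result of~\cite[Theorem~7]{Z}: unless P=NP, supermodular utilities admit no fully polynomial-time approximation scheme (FPTAS), even on disjoint chains of three receivers. Theorem~\ref{thm:sym} is the main positive result of~\cite[Theorem~10]{Z}: symmetric utilities are tractable on all forests. We prove both in full, independently of each other and without invoking any lemma of~\cite{Z}. Proposition~\ref{pro:ptas}, which neither proof needs, strengthens the negative result. It rules out a polynomial-time approximation scheme (PTAS), even if $u$ is an explicit quadratic polynomial.

\paragraph{Our methodology.} The hardness proof in~\cite{Z} reduces from max-cut, with a utility of the form $M_1u_1+M_2u_2+u_3$. It has to show that optimal schemes maximize the three terms lexicographically. This takes a discretization lemma, a linear programming (LP) description of all discretized schemes, an analysis of equality cases, and a separate perturbation argument for each of $M_1$ and $M_2$.

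We remove all of these steps by using a perturbation that \emph{vanishes identically on no-instances}. Our utility is $|S|^2+\varphi$, where $\varphi$ is a Boolean formula evaluated at the actions of the tops of the chains. The prior and the thresholds are chosen so that the $2^k$ policies of the leading example are all optimal for $|S|^2$. If $\varphi$ is unsatisfiable, the utility is just $|S|^2$. If $\varphi$ is satisfiable, one of those policies earns a bonus. We never need to know what the other optimal schemes look like, or how they react to a perturbation.

The tractability proof in~\cite{Z} relaxes an exponential LP, shows that the relaxation is tight, takes its dual, and builds a separation oracle from two nested dynamic programs. We instead make the forest a binary tree by inserting receivers who never adopt. A node and its children then have only polynomially many joint configurations, so the whole LP can be written down. We also shorten the discretization argument by reducing it to the standard splitting of a belief about one bit.

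\subsection{Related Work}
Bayesian persuasion is due to Kamenica and Gentzkow~\cite{KG}. For private signals, that is, a forest without edges, the supermodular and symmetric cases are both tractable~\cite{AB,BB}. Brooks, Frankel and Kamenica~\cite{BFK} identified the special role of forests among information hierarchies. Algorithms for additive objectives on such hierarchies appear in~\cite{CGX,BTXZ}.

The closest work is~\cite{Z}, which to our knowledge contains the only earlier proofs of the two theorems. Several of our ingredients come from it. On the negative side, these are the order of the thresholds along a chain, the exchange of two action patterns in the bad state, the use of Markov's inequality given the bottom receiver's information, and the use of a quadratic term to align the chains. On the positive side, they are the top-down rounding of posteriors to thresholds, the summary of a subtree by a posterior and a count, and the top-down sampling of these summaries.

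Planting a hidden set in an otherwise featureless set function is a familiar way to prove query lower bounds and exclude an FPTAS; see, e.g.,~\cite{BDO}. Doron-Arad, Kulik and Shachnai~\cite{DKS} turn such a bound for matroids into NP-hardness by encoding a SAT instance, and our use of $\varphi$ is in the same spirit. Our compact LP rests on two classical ideas: consistent local distributions on a tree can be glued together~\cite{V}, and dynamic programs can be written as small LPs~\cite{MRC}.

\subsection{Paper Outline}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:super} treats supermodular utilities and Section~\ref{sec:sym} treats symmetric ones. Section~\ref{sec:conclusion} lists remaining questions.

\section{Preliminaries}
\label{sec:prelim}
We work in the model of~\cite{Z}. The \emph{state} $\omega\in\{0,1\}$ equals $1$ with probability $\mu\in(0,1)$. There are $n$ \emph{receivers}, who form the vertices of a rooted directed forest $G$ with edge set $E$. Edges point from parents to children, and $D_i$ consists of $i$ and all his descendants.

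\paragraph{The signaling scheme.} A \emph{signaling scheme} gives, for each state, a joint distribution of $n$ messages, one per receiver. Equivalently, it is a joint distribution of the state and the messages with $\Pr[\omega=1]=\mu$. The \emph{observation} $\sigma_i$ of receiver $i$ is the list of messages sent to $D_i$, and his \emph{posterior} is $p_i=\E[\omega\mid\sigma_i]$. An ancestor of $i$ knows $\sigma_i$, so the tower property gives
\begin{equation}
\label{eq:tower}
\E[p_i]=\mu,\qquad \E[p_j\mid\sigma_i]=p_i\quad\text{for every ancestor $j$ of $i$}.
\end{equation}
Receiver $i$ \emph{adopts} (takes action $1$ rather than $0$) iff $p_i\ge t_i$, where the \emph{threshold} $t_i\in(0,1]$ is his point of indifference. Every such threshold can occur: let adopting pay $\omega-t_i$ and rejecting pay $0$.

\paragraph{The sender's optimization problem.} The sender gets $u(S)$, where $S$ is the set of adopters and $u$ is a nonnegative monotone set function, accessed through a value oracle. The \emph{value} of a scheme is $\E[u(S)]$, and $V^*$ is the supremum of the values of all schemes. Numerical data are rational. We call $u$ \emph{supermodular} if, for each $i$, the gain $u(S\cup\{i\})-u(S)$ is nondecreasing in $S\not\ni i$ under inclusion. We call it \emph{symmetric} if it depends only on $|S|$. An FPTAS returns a number within a factor $1\pm\epsilon$ of $V^*$ in time polynomial in the input size and $1/\epsilon$. A PTAS does so in polynomial time for each fixed $\epsilon>0$.

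\section{Hardness of the Supermodular Case}
\label{sec:super}
\subsection{Ruling Out an FPTAS}

\begin{theorem}[Zabarnyi~\cite{Z}]
\label{thm:hard}
Consider instances in which $u$ is monotone and supermodular and every component of $G$ is a chain of three receivers. If $V^*$ has an FPTAS on these instances, then P=NP.
\end{theorem}

We bound the expected squared number of adopters in a single chain, and then attain the bound in all chains at once, in $2^k$ different ways.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from SAT, which is NP-complete~\cite{C}. Let $\varphi:\{0,1\}^k\to\{0,1\}$ be given by a Boolean formula.

\paragraph{Step 1: The instance.} Take $\mu=2/19$ and $k$ chains. In each chain, the top receiver (the root), the middle receiver and the bottom receiver have thresholds $1/2$, $1/16$ and $1/3$, respectively. Write $x_v,y_v,z_v\in\{0,1\}$ for their actions in chain $v$, and put $N_v=x_v+y_v+z_v$. Define
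\[
u(S)=|S|^2+\varphi(x_1,\ldots,x_k).
\]
Adding a receiver to $S$ raises $|S|^2$ by $2|S|+1$ and changes $\varphi$ by at most $1$. The gain therefore lies in $[\,2|S|,\,2|S|+2\,]$. It is nonnegative, and it is at most the gain at any larger set. Hence $u$ is monotone and supermodular. Queries to $u$ can be answered in polynomial time.

\paragraph{Step 2: An upper bound.} Fix any scheme and any chain, and drop the index $v$. Let $\sigma$ and $q$ be the observation and the posterior of the bottom receiver; note that $\sigma$ determines $z$. By~\eqref{eq:tower} and Markov's inequality, $\E[x\mid\sigma]\le 2q$ and $\E[y\mid\sigma]\le16q$.
\begin{itemize}
\item If $z=0$, then $N^2=(x+y)^2\le 3x+y$, so $\E[N^2\mid\sigma]\le 6q+16q=22q$.
\item If $z=1$, then $q\ge1/3$ and $N^2\le(x+2)^2=5x+4$, so $\E[N^2\mid\sigma]\le 10q+12q=22q$.
\end{itemize}
Taking expectations, and then applying Cauchy--Schwarz to $|S|=\sum_v N_v$, we get
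\begin{equation}
\label{eq:upper}
\E[N_v^2]\le22\mu=\frac{44}{19},\qquad\qquad \E\big[|S|^2\big]\le k\sum_{v}\E[N_v^2]\le\frac{44k^2}{19}.
\end{equation}

\paragraph{Step 3: A scheme for every assignment.} For $\alpha\in\{0,1\}^k$, let $\Sigma_\alpha$ be the following joint distribution of the state and the messages. One row is drawn for all chains together. The three bits of an entry are sent to the top, middle and bottom receivers of chain $v$, in this order.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
probability & $\omega$ & chain $v$, if $\alpha_v=1$ & chain $v$, if $\alpha_v=0$\\ \hline
$1/19$ & $1$ & $111$ & $111$\\
$1/19$ & $1$ & $110$ & $110$\\ \hline
$1/19$ & $0$ & $111$ & $111$\\
$1/19$ & $0$ & $110$ & $011$\\
$1/19$ & $0$ & $011$ & $110$\\
$14/19$ & $0$ & $010$ & $010$\\ \hline
\end{tabular}
\end{center}
In either column, the top receiver has posterior $1/2$ after $111$ or $110$, and posterior $0$ otherwise. The bottom receiver has posterior $1/3$ after bit $1$, and $1/16$ after bit $0$. The middle bit is constant, so the middle receiver shares the bottom receiver's posterior and always adopts. Thus everyone's action equals his bit.

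In each row, all chains have the same number of adopters. Hence, under $\Sigma_\alpha$,
\[
\E\big[|S|^2\big]=k^2\cdot\frac{9+4+9+4+4+14}{19}=\frac{44k^2}{19}.
\]
Moreover, $(x_1,\ldots,x_k)=\alpha$ in the fourth row.

\paragraph{Step 4: Completing the reduction.} If $\varphi$ is unsatisfiable, then $u(S)=|S|^2$, and~\eqref{eq:upper} gives $19V^*\le44k^2$. If $\varphi(\alpha)=1$ for some $\alpha$, then $\Sigma_\alpha$ shows that $19V^*\ge44k^2+1$. An FPTAS with $\epsilon=1/(100k^2)$ estimates $19V^*$ to be below $44k^2+1/2$ in the first case and above it in the second. It therefore decides SAT in polynomial time.
\end{proof}

\begin{remark}
The proof also gives an unconditional bound: a deterministic algorithm needs $2^k=2^{n/3}$ value queries to reach accuracy $1/(100k^2)$. Each query reveals one value of $\varphi$, so with fewer queries it cannot tell $\varphi\equiv0$ from the indicator function of some unqueried assignment.
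\end{remark}

\subsection{Ruling Out a PTAS}
The hard utilities constructed in~\cite{Z} are quadratic polynomials in the actions. Our argument adapts to that class, and there it even yields a constant gap.

\begin{proposition}
\label{pro:ptas}
Unless P=NP, there is no PTAS for $V^*$ on the instances of Theorem~\ref{thm:hard}, even if $u$ is given explicitly as a quadratic polynomial in the actions.
\end{proposition}

We replace $\varphi$ by a quadratic function that is nowhere positive on no-instances, and we align only those pairs of chains that occur in this function. The gap comes from the following standard consequence of the PCP theorem.

\begin{fact}[\cite{PY,ALMSS}]
\label{fact:cut}
For some constant $\gamma>0$ the following is NP-hard. Given a graph with $e\ge1$ edges and an integer $0\le b\le e$, distinguish the case that all cuts have at most $b$ edges from the case that some cut has at least $b+\gamma e$ edges.
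\end{fact}

\begin{proof}[Proof of Proposition~\ref{pro:ptas}]
Let $(W,F)$ and $b$ be an instance of Fact~\ref{fact:cut}. Keep the prior and the thresholds of Step~1. Use one chain for each vertex in $W$ and two more chains, $r$ and $r'$. Put $\delta_{vw}=(x_v-x_w)^2$ and
\[
h(x)=\sum_{\{v,w\}\in F}\delta_{vw}-\sum_{v\in W}\deg(v)\,(\delta_{rv}+\delta_{r'v})+(2e-b)\,\delta_{rr'}.
\]
If $x_r\ne x_{r'}$, then $\delta_{rv}+\delta_{r'v}=1$ for all $v$, so $h(x)$ is the size of the cut defined by $x$, minus $b$. If $x_r=x_{r'}$, then $h(x)\le0$, because $\delta_{vw}\le\delta_{rv}+\delta_{rw}$.

Write $h=\sum c_{vw}\delta_{vw}$, summing over unordered pairs of chains, and let $C=\sum|c_{vw}|=7e-b$. Define
\[
u(S)=\sum\Big(|c_{vw}|\,(N_v+N_w)^2+c_{vw}\,\delta_{vw}\Big).
\]
Each summand vanishes at $S=\emptyset$. It is also monotone and supermodular, by the argument of Step~1 applied to the six receivers of chains $v$ and $w$. Hence $u$ is nonnegative, monotone and supermodular. By~\eqref{eq:upper}, every scheme satisfies $\E[(N_v+N_w)^2]\le2\E[N_v^2]+2\E[N_w^2]\le176/19$, and every $\Sigma_\alpha$ gives equality.

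If all cuts have at most $b$ edges, then $h\le0$ everywhere, so $19V^*\le176C$. In the other case, let $\alpha$ describe a maximum cut, with $\alpha_r\ne\alpha_{r'}$. Under $\Sigma_\alpha$, the vector $x$ is $\alpha$ or its complement with probability $2/19$, and then $h(x)\ge\gamma e$. In the remaining rows $x$ is constant and $h(x)=0$. Thus $19V^*\ge176C+2\gamma e\ge(1+\gamma/616)\cdot176C$, and a PTAS would distinguish the two cases.
\end{proof}

\section{Tractability of the Symmetric Case}
\label{sec:sym}

\begin{theorem}[Zabarnyi~\cite{Z}]
\label{thm:sym}
If $G$ is any forest and $u(S)=f(|S|)$ for a nondecreasing $f:\{0,\ldots,n\}\to\mathbb{R}_{\ge0}$, then $V^*$ can be computed exactly in weakly polynomial time.
\end{theorem}

We shall express $V^*$ as the optimum of an LP with $O(n^6)$ variables. It is convenient to allow \emph{dummy} receivers, who have threshold $\infty$ and never adopt. Let $\Theta$ consist of $0$, $1$ and all finite thresholds. We first give a short proof of the discretization lemma of~\cite{Z}.

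\begin{lemma}
\label{lem:grid}
Every scheme can be replaced, without lowering its value, by one in which all posteriors lie in $\Theta$.
\end{lemma}

The proof uses the usual \emph{splitting} of a belief~\cite{AM,KG}. Let a bit $B$ equal $1$ with probability $\beta\in(0,1)$, and let $\beta=\lambda_0\beta_0+\lambda_1\beta_1$ be a convex combination of $\beta_0,\beta_1\in[0,1]$ with positive weights. Send $c\in\{0,1\}$ with probability $\lambda_c\beta_c/\beta$ if $B=1$, and with probability $\lambda_c(1-\beta_c)/(1-\beta)$ if $B=0$. By Bayes' rule, $\Pr[B=1\mid c]=\beta_c$.

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
We make a sequence of changes, none of which shrinks $S$. First, replace each receiver's message by his action. His new observation is a function of the old one and includes his old action. If he adopted before, his new posterior is therefore an average of posteriors that are at least $t_i$, and he still adopts. The scheme now has finitely many messages.

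Next, process the receivers from the roots down. Let $i$ be the current receiver and $j$ his parent, so that $p_j\in\Theta$ already. If $i$ is a root, let $j$ be an imaginary parent who sees all messages and the state, so that $p_j=\omega$. Condition on a value of $\sigma_i$ for which $\tau<p_i<\tau'$, where $\tau,\tau'$ are consecutive points of $\Theta$. Set $B=0$ if $p_j\le\tau$ and $B=1$ if $p_j\ge\tau'$. By~\eqref{eq:tower}, both values have positive probability. Since $j$ knows $\sigma_i$ and $B$, we have $\E[\omega\mid B]=\E[p_j\mid B]$, and hence
\[
\E[\omega\mid B=0]\le\tau<p_i<\tau'\le\E[\omega\mid B=1].
\]
After an extra message generated from $B$ by fresh randomness, the posterior of $i$ is an affine function of his belief about $B$. By the display, the range of this function contains $[\tau,\tau']$. Splitting that belief thus gives an extra message after which his posterior is $\tau$ or $\tau'$. Send it to $i$, and do the same for every such value of $\sigma_i$.

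Only $i$ and his ancestors see the extra message. The ancestors already know $\sigma_i$ and $B$, so no posterior other than $p_i$ changes. Finally, if $i$ adopted before, then $t_i\le p_i<\tau'$ and $t_i\in\Theta$. Hence $t_i\le\tau$, and he still adopts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
We reduce to binary trees, write down the LP, and compare its optimum with $V^*$.

\paragraph{Step 1: Passing to a binary tree.} Add a dummy root $\rho$ above the roots of $G$. As long as some node has more than two children, insert a dummy between that node and two of them. The result is a tree with $O(n)$ nodes, each having at most two children. Ancestry among the original receivers is unchanged.

The optimal value is unchanged too. A scheme for the forest extends to the tree by sending blank messages to the dummies. A scheme for the tree can be run on the forest by sending each original receiver his whole observation. From now on, $G$ denotes the tree.

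\paragraph{Step 2: The linear program.} A \emph{label} of node $j$ is a pair $\ell_j=(q_j,\kappa_j)$ in $L=\Theta\times\{0,\ldots,n\}$. It stands for the posterior of $j$ and the number of adopters in $D_j$. A \emph{configuration at $j$} assigns labels to $j$ and his children so that
\begin{equation}
\label{eq:count}
\kappa_j=\I_{q_j\ge t_j}+\sum_{i:\,(j,i)\in E}\kappa_i.
\end{equation}
There are at most $(n+2)^3(n+1)^2$ configurations at each node. The unknowns are a probability distribution $X_j$ over the configurations at $j$, for every node $j$:
\begin{equation}
\label{lp}
\begin{aligned}
\text{max}\quad&\E_{X_\rho}[f(\kappa_\rho)]\\
\text{s.t.}\quad&\Pr\nolimits_{X_j}[\ell_i=\ell]=\Pr\nolimits_{X_i}[\ell_i=\ell]&\qquad&(j,i)\in E,\ \ell\in L,\\
&\E_{X_j}\big[(q_j-q_i)\,\I_{\ell_i=\ell}\big]=0&&(j,i)\in E,\ \ell\in L,\\
&\E_{X_\rho}[q_\rho]=\mu.
\end{aligned}
\end{equation}
This is an LP in $O(n^6)$ nonnegative variables with $O(n^3)$ equations. It can be written down after $n+1$ queries to $u$ and solved in weakly polynomial time. We claim that its optimum is $V^*$.

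\paragraph{Step 3: From schemes to solutions.} By Lemma~\ref{lem:grid}, it suffices to consider a scheme with all posteriors in $\Theta$. Put $\ell_j=(p_j,|S\cap D_j|)$, and let $X_j$ be the joint law of the labels of $j$ and his children. The first family of constraints holds by definition. The other constraints follow from~\eqref{eq:tower}, since $\ell_i$ is a function of $\sigma_i$. The objective equals $\E[f(|S|)]$.

\paragraph{Step 4: From solutions to schemes.} Take a feasible solution. Draw $\ell_\rho$ from its marginal under $X_\rho$, and set $\omega=1$ with probability $q_\rho$. Then go down the tree. At each node $j$, draw the labels of the children from $X_j$ conditioned on $\ell_j$, using fresh randomness. By the first family of constraints and induction, this is well defined and the configuration at $j$ has law $X_j$. By the last constraint, $\Pr[\omega=1]=\mu$. Sending every node his label is therefore a signaling scheme.

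Given $\ell_j$, the labels below $j$ are independent of $\omega$, so $p_j=\E[\omega\mid\ell_j]$. In particular, $p_\rho=q_\rho$. If $p_j=q_j$ and $i$ is a child of $j$, then $j$ observes $\ell_i$, and the second family of constraints gives
\[
p_i=\E[\omega\mid\ell_i]=\E[p_j\mid\ell_i]=\E[q_j\mid\ell_i]=q_i.
\]
Hence $p_j=q_j$ at every node. By~\eqref{eq:count}, $|S|=\kappa_\rho$, so the value of the scheme equals the objective of~\eqref{lp}.
\end{proof}

\begin{remark}
As in~\cite{Z}, one also obtains an efficient sampler for an optimal scheme. Given $\omega$ and an optimal solution of~\eqref{lp}, draw $\ell_\rho$ from its conditional law given $\omega$, and go down the tree as in Step~4.
\end{remark}

\section{Conclusions and Future Work}
\label{sec:conclusion}
The easy and the hard cases lie close together. The symmetric utility $|S|^2$ can be optimized on any forest by a small LP, yet adding a $\{0,1\}$-valued term to it excludes an FPTAS on chains of three receivers. For such chains, the best approximation ratio achievable in polynomial time for supermodular utilities is at least $1/3$ by~\cite{Z}, and it is bounded away from $1$ by Proposition~\ref{pro:ptas} unless P=NP. We do not know its exact value. We also do not know whether the symmetric case has a strongly polynomial algorithm.

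\end{document}
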